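\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{microtype}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exmpl}[thm]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\textup{(T)}}
\newcommand{\cS}{\textup{(S)}}
\newcommand{\cSw}{\textup{(S$'$)}}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{When countably presented flat modules are quite flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

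\begin{abstract}
We prove that every countably presented flat module over a commutative ring $R$ is quite flat, i.e., that $R$ is CFQ, provided that all quotient rings of $R$ have T-nilpotent nilradical and the spectrum of $R$ is, in a precise sense, scattered up to von Neumann regular pieces. This extends the theorem of Hrbek, Positselski and Sl\'avik for Noetherian rings. For countable rings, and for countably generated algebras over any field, the two conditions are also necessary. In any cardinality, a ring with Noetherian spectrum is CFQ if and only if it satisfies the first condition, and a Pr\"ufer domain is CFQ if and only if it is strongly discrete. We also answer two questions of the same authors: a locally almost perfect domain need not be CFQ, and quite flatness does not lift modulo a square-zero ideal.
\end{abstract}

\maketitle

\section{Introduction}

After the free modules, the simplest flat modules over a commutative ring $R$ are the localizations $S^{-1}R$, and one may ask whether the remaining flat modules can be assembled from these. Direct limits are too coarse for this question, since they already produce every flat module from the free ones. Transfinite extensions retain more information, because they preserve the vanishing of $\Ext^1_R(-,C)$. Here a module $Q$ is a \emph{transfinite extension} of the modules $Q_{\alpha+1}/Q_\alpha$ if it is the union of a continuous well-ordered chain of submodules $Q_\alpha$ with $Q_0=0$.

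Following Positselski and Sl\'avik \cite{PS}, a module is \emph{quite flat} if it is a direct summand of a transfinite extension of modules $S^{-1}R$ with $S$ a countable multiplicative subset. They proved that over a Noetherian ring with countable spectrum all flat modules are of this kind. The main theorem of Hrbek, Positselski and Sl\'avik \cite[Theorem 2.4]{HPS} is that over any Noetherian ring the countably generated flat modules are quite flat.

In \cite{HPS} a ring is called \emph{CFQ} if its countably presented flat modules are quite flat. It is shown there that von Neumann regular rings and $S$-almost perfect rings are CFQ, and the property is characterized for zero-dimensional local rings, one-dimensional local domains and valuation domains. In this paper we give a general ring-theoretic criterion.

All rings are commutative. Unless we say otherwise, $\Spec R$ carries the \emph{constructible} topology. It is a compact Hausdorff space with a basis of clopen sets $N(I,s)=V(I)\cap D(s)$, where $I$ is a finitely generated ideal and $s\in R$. We also use the closed set
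\[ V(I:s)=\{\q\mid s\ne0\text{ in }R_\q/IR_\q\}\supseteq N(I,s). \]
A compact subset of $V(I)$ will be called \emph{$I$-regular} if it is the spectrum of a von Neumann regular localization of $R/I$. Our conditions are the following.
\begin{itemize}
\item[\cT] The nilradical of every quotient ring of $R$ is T-nilpotent. In other words, for every ideal $J$ and all $a_0,a_1,\ldots\in\sqrt J$, some product $a_0\cdots a_n$ lies in $J$.
\item[\cS] For every nonempty set $P\subseteq\Spec R$ there are $\p\in P$, a finitely generated ideal $I\subseteq\p$ and an element $s\notin\p$ such that one of the following holds:
\begin{itemize}
\item[(S1)] every prime in $P\cap V(I:s)$ is contained in $\p$;
\item[(S2)] $P\cap V(I:s)$ lies in a set $B$ all of whose compact subsets are $I$-regular, and which is the intersection of a closed set and countably many open sets.
\end{itemize}
\end{itemize}
For a Noetherian ring, (S1) holds with $\p$ maximal in $P$, $I=\p$ and $s=1$. For a von Neumann regular ring, (S2) holds with $I=0$, $s=1$ and $B=\Spec R$. In both cases \cT{} is obvious.

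Our main result is this: \emph{Every ring satisfying \cT{} and \cS{} is CFQ. Conversely, a CFQ ring which is countable, or countably generated as an algebra over a field, satisfies \cT{} and \cS.} The first assertion is proved for countable rings in Section~\ref{sec-countable} and in general in Section~\ref{sec-arbitrary} (Theorem~\ref{thm-sufficient}). The argument does not use the Noetherian case or the Main Lemmas of \cite{PS}. The converse is proved in Section~\ref{sec-cfq} (Theorem~\ref{thm-criterion}), where we also show that all CFQ rings satisfy \cT{} and the ascending chain condition on prime ideals.

Section~\ref{sec-special} contains applications. With no restriction on cardinality, a ring with Noetherian spectrum is CFQ exactly when it satisfies \cT, and a Pr\"ufer domain is CFQ exactly when it is strongly discrete. For Pr\"ufer domains only the necessity was known \cite[Corollary 4.19]{HPS}. We then give negative answers to two questions from \cite[Sections 4 and 5]{HPS}: whether locally almost perfect domains are CFQ, and whether quite flatness lifts modulo T-nilpotent ideals. The last example is an uncountable CFQ ring which fails \cS. So some restriction in the converse is unavoidable, and we do not obtain a necessary and sufficient condition valid for all rings.

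Scatteredness of the constructible spectrum also occurs in recent work of Balchin, G\'omez and Stevenson \cite{BGS} on a different problem, the generation of the derived category by residue fields. We do not use their results.

\section{Countable rings}\label{sec-countable}

In this section we show that over a countable ring satisfying \cT{} and \cS{} all flat modules are quite flat. For later use we assume a little less. Let \cSw{} be the condition obtained from \cS{} on replacing (S2) by
\begin{itemize}
\item[(S2$'$)] all compact subsets of $P\cap V(I:s)$ are $I$-regular.
\end{itemize}

We first recall some known facts. A module $C$ is \emph{almost cotorsion} if $\Ext^1_R(S^{-1}R,C)=0$ for all countable multiplicative subsets $S$. A module $F$ is quite flat if and only if $\Ext^1_R(F,C)=0$ for all such $C$, and every module embeds in an almost cotorsion module with quite flat cokernel \cite[Theorem 6.11 and Corollary 6.14]{GT}. Quite flat modules have projective dimension at most one, so quotients of almost cotorsion modules are almost cotorsion. Extension of scalars preserves quite flatness \cite[Lemma 8.3(b)]{PS}. The countably presented flat modules are the direct limits of sequences of finitely generated free modules \cite[Corollary 2.23]{GT}.

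For a module $G$ and a prime $\p$ with residue field $k(\p)$, we write $G(\p)=G\otimes_Rk(\p)$ for the fiber and $x(\p)$ for the image of $x\in G$ in it. Put
\[ \supp G=\{\p\mid G(\p)\ne0\},\qquad \supp x=\{\p\mid x(\p)\ne0\}. \]
We have $x(\p)=0$ if and only if $sx\in IG$ for some finitely generated $I\subseteq\p$ and $s\notin\p$. Hence $\supp x$ is closed. For an ideal $I$ we put
\[ \Omega_I=\{\q\in V(I)\mid IR_\q=\q R_\q\}
 =V(I)\setminus\bigcup_{a\in R}V\bigl(aR+(I:a)\bigr). \]
The primes in $\Omega_I$ are minimal over $I$, every $I$-regular set lies in $\Omega_I$, and $\Omega_I\cap V(I:s)\subseteq D(s)$.

The first two lemmas are standard.

\begin{lemma}\label{lem-pure}
Let $G$ be a flat $R$-module.
\begin{enumerate}
\item If $(R,\m)$ is local and $x\in G\setminus\m G$, then the map $R\to G$, $1\mapsto x$, is a pure monomorphism.
\item A homomorphism $\varphi\colon S^{-1}R\to G$ is a pure monomorphism whenever $\supp\varphi(1)$ contains all the maximal elements of $\Spec S^{-1}R$.
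\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $ax\in JG$ for an ideal $J$, then $x\in(J:a)G$ by flatness, so $a\in J$. Thus $R/J\to G/JG$ is injective for all $J$. As $G$ is flat, this gives purity.

(2) By (1), the map $S^{-1}R\to S^{-1}G$ is a pure monomorphism locally on $S^{-1}R$, hence a pure monomorphism. It factors through $\varphi$.
\end{proof}

\begin{lemma}\label{lem-nakayama}
Let $G$ be a flat $R$-module and $\n$ the nilradical of $R$.
\begin{enumerate}
\item If $x\in G$ and $\supp x=\emptyset$, then $x\in\n G$.
\item If $R$ satisfies \cT{} and $J$ is an ideal with $V(J)\cap\supp G=\emptyset$, then $G=JG$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume $\n=0$. Cover $\Spec R$ by finitely many sets $N(I_j,s_j)$ with $s_jx\in I_jG$. The map $R\to\prod_j(R/I_j)[s_j^{-1}]$ is surjective on spectra, hence injective. Tensoring with $G$ gives an injective map which kills $x$.

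(2) We may assume $J=0$. Then $G=\n G$ by (1), and T-nilpotence gives $G=0$ \cite[Lemma 28.3]{AF}.
\end{proof}

The next lemma is a form of the classical criterion for a total ring of fractions to be von Neumann regular; cf.\ \cite{Que}.

\begin{lemma}\label{lem-regular}
Let $Y\subseteq V(I)$ be compact and put $S=R\setminus\bigcup_{\q\in Y}\q$. Then $Y$ is $I$-regular if and only if for every $a\in R$ there is $b\in R$ with $ab\in I$ and $a+b\in S$. In that case $Y$ is the set of maximal elements of $\Spec S^{-1}R$.
\end{lemma}
\begin{proof}
Suppose that $Y=\Spec A$ for a von Neumann regular localization $A$ of $R/I$. The annihilator of $a$ in $A$ is generated by an idempotent. Clearing denominators, we find a generator coming from some $b\in R$ with $ab\in I$. Each $\q\in Y$ contains exactly one of $a$ and $b$, so $a+b\in S$.

Conversely, the condition gives $a=a^2/(a+b)$ in $A=S^{-1}(R/I)$, so $A$ is von Neumann regular. If the closed set $Y$ were smaller than $\Spec A$, some idempotent $e\ne1$ of $A$ would lie in no member of $Y$. Its numerator would belong to $S$, making $e$ invertible. Thus $Y=\Spec A$. Finally, $S+I=S$, so $I$ lies in the Jacobson radical of $S^{-1}R$.
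\end{proof}

In particular, compact subsets of $I$-regular sets are $I$-regular, and an $I$-regular subset of $V(I')$, where $I'\supseteq I$, is $I'$-regular.

\begin{prop}\label{prop-pure-localization}
Let $R$ be a countable ring satisfying \cT{} and \cSw. Then every nonzero flat almost cotorsion module $G$ has a nonzero pure submodule isomorphic to a localization of $R$.
\end{prop}
\begin{proof}
The set $P=\supp G$ is nonempty by Lemma~\ref{lem-nakayama}. Let $\p$, $I$, $s$ be given by \cSw. Put $J=(I:s)$ and $\overline G=G/JG$, and choose $x\in G$ with $x(\p)\ne0$. In each of the two cases we define a set $Y\subseteq N(I,s)\cap\supp x$ containing $\p$, and put $S=R\setminus\bigcup_{\q\in Y}\q$. We also define a submodule $E\subseteq\overline G$ which contains the image $\bar x$ of $x$ and satisfies $tE=E$ for all $t\in S$.

If (S1) holds, take $Y=\{\p\}$ and $E=\overline G$. For $t\notin\p$ the set $V(J+tR)$ misses $P$, so $tE=E$ by Lemma~\ref{lem-nakayama}(2).

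If (S2$'$) holds, then $P\cap V(J)\subseteq\Omega_I$. Take
\[ Y=\supp x\cap V(J),\qquad E=\{y\in\overline G\mid\supp y\subseteq Y\}. \]
The set $Y$ is compact, hence $I$-regular, and it lies in $\Omega_I\cap V(J)\subseteq N(I,s)$. Let $y\in E$ and $t\in S$. Put $R'=R/(J+t^2R)$ and $G'=G\otimes_RR'$. The image of $y$ in $G'$ has empty support, so it lies in $\n G'$, where $\n$ is the nilradical of $R'$. The local rings of $R'$ at the points of $\supp G'$ are fields. So for $c\in\n$ the set $V(0:_{R'}c)$ misses $\supp G'$, and Lemma~\ref{lem-nakayama}(2) gives $cG'=c\,(0:_{R'}c)\,G'=0$. Hence $\n G'=0$, and $y=t^2z$ for some $z\in\overline G$. As $tz$ and $y$ have the same support, $tz\in E$. Thus $y\in tE$.

Now $S$ is countable, so $S^{-1}R$ is the direct limit of a sequence of copies of $R$ and multiplications by elements of $S$. Dividing $\bar x$ successively in $E$, we get a homomorphism $S^{-1}R\to\overline G$ with $1\mapsto\bar x$. Compose it with the map $\overline G\to G/IG$ given by multiplication by $s$. The module $IG$ is a quotient of a finite power of $G$, hence almost cotorsion. Therefore the composite lifts to $\varphi\colon S^{-1}R\to G$. We have $\varphi(1)\in sx+IG$, so $Y\subseteq\supp\varphi(1)$. In both cases $Y$ is the set of maximal elements of $\Spec S^{-1}R$, and Lemma~\ref{lem-pure}(2) finishes the proof.
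\end{proof}

\begin{thm}\label{thm-countable}
Over a countable ring satisfying \cT{} and \cSw, every flat module is quite flat.
\end{thm}
\begin{proof}
Embed a flat module $F$ in an almost cotorsion module $H$ with $H/F$ quite flat. Then $H$ is flat, and its quotients by pure submodules are flat and almost cotorsion. Applying Proposition~\ref{prop-pure-localization} to such quotients, and taking unions at limit steps, we exhaust $H$ by a continuous chain of pure submodules whose successive quotients are localizations of $R$. So $H$ is quite flat. For almost cotorsion $C$, both outer terms of the exact sequence
\[ \Ext^1_R(H,C)\to\Ext^1_R(F,C)\to\Ext^2_R(H/F,C) \]
vanish. Hence $F$ is quite flat.
\end{proof}

\section{Rings of arbitrary cardinality}\label{sec-arbitrary}

A countably presented flat module is given by a sequence of finite matrices, so it is extended from any subring containing their entries. Consequently, \emph{a ring is CFQ as soon as each of its countable subsets lies in a CFQ subring}. This observation comes from the second proof of \cite[Theorem 4.14]{HPS}. To use it, we must transfer our conditions to enough countable subrings.

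Recall that a space is \emph{scattered} if each of its nonempty subsets has a relatively isolated point. The last step in the following proof is a familiar argument about such spaces; cf.\ \cite{Rud}.

\begin{lemma}\label{lem-scattered}
Let $Z\subseteq\Spec R$ be closed. If every nonempty $P\subseteq Z$ satisfies \textup{(S1)} for some $\p$, $I$, $s$, then $Z$ is scattered.
\end{lemma}
\begin{proof}
There is no infinite strictly ascending chain in $Z$, since such a chain cannot satisfy (S1). If the lemma fails, we may assume that $Z$ is nonempty and has no isolated points.

Let $W$ be a nonempty clopen subset of $Z$. If $W$ were a chain, it would have a largest and a second largest element, and the largest would be isolated. So $W$ contains incomparable primes $\q,\q'$. Choose $a\in\q\setminus\q'$ and $b\in\q'\setminus\q$. Then $W\cap N(aR,b)$ and $W\cap N(bR,a)$ are nonempty clopen sets, and no member of one is comparable with a member of the other.

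Iterating this splitting gives a closed set $Z_1\subseteq Z$ and a continuous surjection $f\colon Z_1\to\{0,1\}^\N$ which takes equal values at comparable primes. By compactness and Zorn's lemma, there is a minimal closed set $Z_2\subseteq Z_1$ on which $f$ is still surjective. By (S1), $f$ is constant on a nonempty set $Z_2\cap N(I,s)$. Thus $f(Z_2\setminus N(I,s))$ is closed and omits at most one point of $\{0,1\}^\N$, so it omits none. This contradicts minimality.
\end{proof}

By a \emph{model} we mean a countable elementary submodel $M$ of $H(\theta)$, for a sufficiently large regular cardinal $\theta$, such that $R\in M$; see \cite{Dow} for this technique. Every countable subset of $R$ lies in the countable subring $R_0=R\cap M$ for some model $M$.

Let $\pi\colon\Spec R\to\Spec R_0$ be the contraction map. It is continuous, and the preimages of clopen sets belong to $M$. By elementarity, an element of $R_0$ which is an $R$-linear combination of given elements of $R_0$ is an $R_0$-linear combination of them. Hence $J_0R\cap R_0=J_0$ for all ideals $J_0$ of $R_0$. In the same way, for an ideal $J\in M$ of $R$ and a prime $\p_0\supseteq J\cap M$ of $R_0$, the ideal $J+\p_0R$ misses $R_0\setminus\p_0$. Therefore
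\begin{equation}\label{eq-image}
\pi(V(J))=V(J\cap M)\qquad\text{for all ideals }J\in M.
\end{equation}

\begin{prop}\label{prop-reflection}
If $R$ satisfies \cT{} and \cS, and $M$ is a model, then $R_0=R\cap M$ satisfies \cT{} and \cSw.
\end{prop}
\begin{proof}
Condition \cT{} is inherited because $R_0/J_0$ embeds in $R/J_0R$.

We exhaust $\Spec R$ by sets $E_\alpha$ as follows. Put $X_\alpha=\Spec R\setminus\bigcup_{\beta<\alpha}E_\beta$. If $X_\alpha$ is nonempty, apply \cS{} to it and obtain $\p_\alpha$, $I_\alpha$, $s_\alpha$. If (S1) holds, say that $\alpha$ is of the \emph{first kind} and put $E_\alpha=\{\p_\alpha\}$. Otherwise say that $\alpha$ is of the \emph{second kind} and put $E_\alpha=N(I_\alpha,s_\alpha)$. The construction ends with some $X_\lambda=\emptyset$. By elementarity, we may take the whole sequence to belong to $M$.

We claim that if $\alpha\le\lambda$ and a closed set $Z$ both belong to $M$, then
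\begin{equation}\label{eq-cover}
Z\cap X_\alpha=\emptyset\quad\Longrightarrow\quad
\pi(Z)\subseteq\bigcup_{\beta\in\alpha\cap M}\pi(E_\beta).
\end{equation}
Let $Z'$ be obtained from $Z$ by removing the open sets $E_\beta$ with $\beta<\alpha$ of the second kind. It is closed and belongs to $M$. For nonempty $P\subseteq Z'$, the least $\beta$ with $E_\beta\cap P\ne\emptyset$ is of the first kind, and $\p_\beta\in P\subseteq X_\beta$. So $P$ satisfies (S1), and $Z'$ is scattered by Lemma~\ref{lem-scattered}.

Let $\q_0\in\pi(Z)$. If $\q_0\notin\pi(Z')$, choose a clopen neighborhood $W$ of $\q_0$ missing $\pi(Z')$. The compact set $Z\cap\pi^{-1}(W)$ belongs to $M$ and is covered by finitely many $E_\beta$ with $\beta<\alpha$. By elementarity, these indices can be taken in $M$.

If $\q_0\in\pi(Z')$, consider the nonempty compact scattered spaces $Z'\cap\pi^{-1}(W)$, for $W$ a clopen neighborhood of $\q_0$. The last nonempty Cantor--Bendixson derivative of such a space is a finite set belonging to $M$, hence a subset of $M$. Choose $W$ so as to minimize first the Cantor--Bendixson height and then the size of this finite set. The finite set does not change when $W$ shrinks, so any of its points $\q$ satisfies $\pi(\q)=\q_0$. The least $\beta$ with $\q\in E_\beta$ lies in $\alpha\cap M$. This proves \eqref{eq-cover}.

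Now let $P_0\subseteq\Spec R_0$ be nonempty. The map $\pi$ is surjective by \eqref{eq-image}. By \eqref{eq-cover}, applied to $\lambda$ and $\Spec R$, there is a least $\alpha\in M$ such that $\pi(E_\alpha)$ meets $P_0$. Another application of \eqref{eq-cover} gives
\begin{equation}\label{eq-miss}
\pi(Z)\cap P_0=\emptyset\qquad\text{for all closed $Z\in M$ with }Z\cap X_\alpha=\emptyset.
\end{equation}
Choose $\p\in\pi(E_\alpha)\cap P_0$, and write $I=I_\alpha$, $s=s_\alpha$, $I'=I\cap M$. Then $I'$ is a finitely generated ideal of $R_0$ contained in $\p$, and $s\in R_0\setminus\p$. We check that $\p$, $I'$, $s$ witness \cSw{} for $P_0$. Note that $(I:s)\cap M=(I':s)$, the latter being computed in $R_0$.

Suppose that $\alpha$ is of the first kind. For $t\in R_0\setminus\p$, the set $V((I:s)+tR)$ misses $X_\alpha$. By \eqref{eq-image} and \eqref{eq-miss}, no member of $P_0\cap V(I':s)$ contains $t$. This is (S1).

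Suppose that $\alpha$ is of the second kind. Write the set in (S2) as $B=C\cap\bigcap_nU_n$, where $C$ is closed, the $U_n$ are open, and all of them belong to $M$. We may assume $C\subseteq V(I:s)$. Let $Y_0\subseteq P_0\cap V(I':s)$ be compact and put $Y=C\cap\pi^{-1}(Y_0)$. Applying \eqref{eq-miss} to the sets $C\setminus U_n$, we get $Y\subseteq B$. So $Y$ is $I$-regular.

Moreover, $Y_0\subseteq\pi(C)$. Otherwise some clopen set $W$ would meet $Y_0$ and miss $\pi(C)$. Then $V(I:s)\cap\pi^{-1}(W)$ would miss $X_\alpha$, although its image meets $P_0$ by \eqref{eq-image}.

Given $a\in R_0$, Lemma~\ref{lem-regular} provides $b\in R$ with $ab\in I$ and $Y\cap V(a+b)=\emptyset$. By compactness, there is a clopen set $W\supseteq Y_0$ such that $C\cap\pi^{-1}(W)\cap V(a+b)=\emptyset$. Since $a$, $I$ and $C\cap\pi^{-1}(W)$ belong to $M$, such an element $b$ can be found in $M$. Then $ab\in I'$, and $a+b$ lies in no member of $Y_0$. So $Y_0$ is $I'$-regular, which proves (S2$'$).
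\end{proof}

We can now prove the first half of the main result.

\begin{thm}\label{thm-sufficient}
Let $R$ be any commutative ring satisfying \cT{} and \cS. Then every countably presented flat $R$-module is quite flat.
\end{thm}
\begin{proof}
By Proposition~\ref{prop-reflection} and Theorem~\ref{thm-countable}, every countable subset of $R$ lies in a CFQ subring.
\end{proof}

\section{CFQ rings}\label{sec-cfq}

We turn to necessary conditions. We shall use the fact that quotients and localizations of CFQ rings are CFQ \cite[Proposition 4.4]{HPS}.

In this section a \emph{filtered module} is a module $Q$ presented as a transfinite extension, with isomorphisms $Q_{\alpha+1}/Q_\alpha\cong S_\alpha^{-1}R$; zero quotients are allowed. All $Q/Q_\alpha$ are flat, so the filtration survives any extension of scalars. In particular, for $x\in Q$ and $\p\in\supp x$ there is a unique $\gamma$ with $x(\p)\in Q_{\gamma+1}(\p)\setminus Q_\gamma(\p)$. We call it the \emph{level} $\rho(x,\p)$.

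\begin{lemma}\label{lem-leading}
Let $\gamma=\rho(x,\p)$. Then $S_\gamma\cap\p=\emptyset$. Furthermore, there are a finitely generated ideal $I\subseteq\p$, elements $s,a\in R\setminus\p$, and $y\in Q_{\gamma+1}$ such that $sx-y\in IQ$ and $y$ maps to $a/1\in S_\gamma^{-1}R$.
\end{lemma}
\begin{proof}
The fiber of $S_\gamma^{-1}R$ at $\p$ is nonzero, which is the first assertion. Since $x$ vanishes in $(Q/Q_{\gamma+1})(\p)$, we get $I$, $s$ and $y$ with $sx-y\in IQ$. Multiplying $s$ and $y$ by an element of $S_\gamma$, we may assume that $y$ maps to some $a/1$. Then $a\notin\p$, because $x(\p)\notin Q_\gamma(\p)$.
\end{proof}

The next two propositions use the direct limits introduced by Bass \cite{Bas}. They extend \cite[Proposition 4.1]{HPS} and a part of the proof of \cite[Theorem 4.18]{HPS}, respectively. The idea of descending along a filtration is taken from the latter proof.

\begin{prop}\label{prop-T}
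Every CFQ ring satisfies \cT.
\end{prop}
\begin{proof}
It suffices to treat the nilradical of $R$ itself. Let $a_0,a_1,\dots$ be nilpotent, and let $F$ be the direct limit of $R\xrightarrow{a_0}R\xrightarrow{a_1}\cdots$. Write $F\oplus F'=Q$ with $Q$ filtered. As $\supp F=\emptyset$, the projection $f\colon Q\to F'$ is bijective on all fibers.

We show by induction that $f|_{Q_\alpha}$ is a pure monomorphism. Limit steps are clear. At a successor step, the map $Q_{\alpha+1}/Q_\alpha\to F'/f(Q_\alpha)$ has flat target and is injective on fibers, so Lemma~\ref{lem-pure}(2) applies. Thus $f$ is injective and $F=0$. Hence $a_0\cdots a_n=0$ for some $n$.
\end{proof}

\begin{prop}\label{prop-acc}
Every CFQ ring satisfies the ascending chain condition on prime ideals.
\end{prop}
\begin{proof}
Suppose $\p_0\subsetneq\p_1\subsetneq\cdots$ is a chain of primes. After localizing, $R$ is local with maximal ideal $\m=\bigcup_n\p_n$. Choose $a_n\in\p_{n+1}\setminus\p_n$ and let $F$ be the direct limit of $R\xrightarrow{a_0}R\xrightarrow{a_1}\cdots$. Then $F=\m F$, and every $F(\p_n)$ is one-dimensional.

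Consider all $n$ and all split embeddings of $F/\p_nF$ in a filtered $R/\p_n$-module $Q$. Choose one for which the level $\gamma$ of the line $F(\p_n)$ is least, and replace $R$ and $F$ by $R/\p_n$ and $F/\p_nF$. Since $Q/Q_{\gamma+1}$ is torsion-free, $F$ lies in $Q_{\gamma+1}$ and is a direct summand there. For $k\ge n$, reduction modulo $\p_k$ and the minimality of $\gamma$ show that $F(\p_k)$ also has level $\gamma$. So $S_\gamma$ misses all the $\p_k$, and $Q_{\gamma+1}\cong Q_\gamma\oplus R$.

We can therefore write $1_F=gf+g'f'$, where $F\xrightarrow{f}Q_\gamma\xrightarrow{g}F$ and $F\xrightarrow{f'}R\xrightarrow{g'}F$. As $f'(F)\subseteq\m$, the map $1_R-f'g'$ is invertible. Hence so is $1_F-g'f'=gf$. Thus $F$ is isomorphic to a direct summand of $Q_\gamma$, contrary to minimality.
\end{proof}

For the rest of this section, call a ring \emph{small} if it is countable or is a countably generated algebra over a field $k$. All ideals of a small ring are countably generated. In the second case we require our models $M$ to contain $k$ and the algebra structure, and we put $k_0=k\cap M$. Every ideal $J\in M$, including $R$ itself, has a countable $k$-basis which belongs to $M$. Therefore $J=(J\cap M)\otimes_{k_0}k$.

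\begin{lemma}\label{lem-content}
Let $R$ be small, $M$ a model, $\p\in M$ a prime ideal and $s\in R\setminus\p$. Then there is $s^*\in(R\cap M)\setminus\p$ which lies in every ideal $J\in M$ containing $s$.
\end{lemma}
\begin{proof}
If $R$ is countable, then $R\subseteq M$ and we take $s^*=s$. Otherwise write $s=\sum_is_i\otimes\lambda_i$, with $s_i\in R\cap M$ and the $\lambda_i\in k$ linearly independent over $k_0$. Take for $s^*$ any $s_i\notin\p$.
\end{proof}

The following proposition is the main step towards the converse. Its proof uses a branching version of Bass's construction.

\begin{prop}\label{prop-tree}
Let $R$ be a small CFQ ring and $P\subseteq\Spec R$ a nonempty set. Then there are $\p\in P$, a finitely generated $I\subseteq\p$ and $s\notin\p$ such that either \textup{(S1)} holds or $P\cap V(I:s)\subseteq\Omega_I$.
\end{prop}
\begin{proof}
Let $P^*$ be the set of maximal elements of $P$. By Proposition~\ref{prop-acc}, every member of $P$ is contained in a member of $P^*$. We first show that there are $\p\in P^*$, a finitely generated $I\subseteq\p$ and $u\notin\p$ such that
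\begin{equation}\label{eq-good}
u\q R_\q\subseteq IR_\q\qquad\text{for all }\q\in P^*\setminus\{\p\}.
\end{equation}
Assume the contrary, and fix a model $M$ with $P^*\in M$.

\emph{Sequences attached to a prime.} Let $\p\in P^*\cap M$. Enumerate $\p\cap M$ as $c_0,c_1,\dots$ and $(R\cap M)\setminus\p$ as $r_0,r_1,\dots$. Starting with $I_0=0$ and $u_0=1$, we make the following choices, each of them inside $M$.

Given a finitely generated $I_n\subseteq\p$ and $u_n\notin\p$, our assumption yields $\q_n\in P^*\setminus\{\p\}$ and $\eps\in\q_n$ such that $u_n^2\eps\ne0$ in the local ring $L_n=R_{\q_n}/I_nR_{\q_n}$. Choose $t\in\q_n\setminus\p$ and $w\in\p\setminus\q_n$. Put $\eps_n=w\eps$ if $u_n^2t=0$ in $L_n$, and $\eps_n=wt$ otherwise. Finally, put
\[ t_n=u_nt^2r_n,\qquad u_{n+1}=u_nt_n,\qquad I_{n+1}=I_n+\eps_nR+c_nR. \]
In both cases $\eps_n\in\p\cap\q_n$, and in $L_n$ we have
\begin{equation}\label{eq-choice}
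u_n^2\eps_n\ne0,\qquad u_{n+1}\in u_n\eps_n\q_nL_n.
\end{equation}
The union of the ideals $I_n$ is $\p$, and every element of $(R\cap M)\setminus\p$ divides $u_n$ for all large $n$.

\emph{The test module.} For finite sequences $\sigma$ of nonnegative integers we define $\p_\sigma\in P^*\cap M$. The prime $\p_\emptyset$ is arbitrary, and $\p_{\sigma n}$ is the prime $\q_n$ attached to $\p_\sigma$. Let $t_n^\sigma$, $\eps_n^\sigma$, $u_n^\sigma$ be the elements attached to $\p_\sigma$. Let $F$ be the module with generators $x_{\sigma,n}$ and relations
\[ x_{\sigma,n}=t_n^\sigma\,x_{\sigma,n+1}+\eps_n^\sigma\,x_{\sigma n,0}. \]
The pairs $(\sigma,n)$ form a binary tree, in which the children of $(\sigma,n)$ are $(\sigma,n+1)$ and $(\sigma n,0)$. The module $F$ is the direct limit of the free modules on the successive generations of this tree. So it is flat and countably presented. The image of $x_{\sigma,0}$ after $n$ generations has coefficient $u_n^\sigma\notin\p_\sigma$ at $x_{\sigma,n}$. Hence $x_{\sigma,0}(\p_\sigma)\ne0$.

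\emph{The contradiction.} Embed $F$ as a direct summand in a filtered module $Q$, and choose $\sigma$ with $\gamma=\rho(x_{\sigma,0},\p_\sigma)$ least. We omit the superscripts $\sigma$. Let $I$, $s$, $a$, $y$ be given by Lemma~\ref{lem-leading} for $x_{\sigma,0}$ and $\p_\sigma$, and let $s^*$, $a^*$ be given by Lemma~\ref{lem-content}. Choose $n$ such that $I\subseteq I_n$ and $s^*a^*$ divides $u_n$. Write $\q=\q_n$, $L=L_n$ and $z=x_{\sigma n,0}$.

Since $\eps_0,\dots,\eps_{n-1}\in I_n$, the relations and \eqref{eq-choice} give, in $Q\otimes_RL$,
\begin{equation}\label{eq-key}
y=sx_{\sigma,0}=su_nx_{\sigma,n}=su_{n+1}x_{\sigma,n+1}+su_n\eps_nz=su_n\eps_nz'
\end{equation}
for some $z'$ with $z'(\q)=z(\q)$.

The ideal $\{b\in R\mid bu_n\eps_n=0\text{ in }L\}$ belongs to $M$ and does not contain $u_n$. So it contains neither $s^*$ nor $s$. Thus $su_n\eps_n$ is a nonzero element of $L$. By \eqref{eq-key}, it annihilates the image of $z'$ in the flat $L$-module $(Q/Q_{\gamma+1})\otimes_RL$. Lemma~\ref{lem-pure}(1) shows that this image vanishes in the closed fiber, so $\rho(z,\q)\le\gamma$.

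By minimality, $\rho(z,\q)=\gamma$, whence $S_\gamma\cap\q=\emptyset$. So $(Q_{\gamma+1}/Q_\gamma)\otimes_RL$ is a copy of $L$. It is pure in $(Q/Q_\gamma)\otimes_RL$, and \eqref{eq-key} yields $a\in u_n\eps_nL$. The preimage of $u_n\eps_nL$ in $R$ is an ideal belonging to $M$. It therefore contains $a^*$, and hence $u_n$. Since $\eps_n\in\q$, it follows that $u_n=0$ in $L$, contrary to \eqref{eq-choice}. This proves \eqref{eq-good}.

\emph{Conclusion.} Take $\p$, $I$, $u$ as in \eqref{eq-good} and put $s=u^2$. Let $\q\in P^*\cap V(I:s)$ be different from $\p$. If $u\in\q$, then $s\in IR_\q$, which is impossible. So $u\notin\q$, and $\q\in\Omega_I$ by \eqref{eq-good}. In particular, $\q$ is minimal over $I$. It follows that every member of $P\cap V(I:s)$ is contained in $\p$ or belongs to $\Omega_I$.

If (S1) fails, choose $\q\in P\cap V(I:s)$ and $t\in\q\setminus\p$, and put $I'=I+tR$. Then $I'\subseteq\q$, $s\notin\q$, and
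\[ P\cap V(I':s)\subseteq\Omega_I\cap V(t)\subseteq\Omega_{I'}. \]
So $\q$, $I'$, $s$ have the required property.
\end{proof}

It remains to find regular sets inside $\Omega_I$. The argument is different for the two kinds of small rings.

\begin{lemma}\label{lem-field}
Let $R$ be a countably generated algebra over an uncountable field $k$, and let $I$ be a finitely generated ideal. Then $\Omega_I$ is the intersection of a closed set and countably many open sets, and all its compact subsets are $I$-regular.
\end{lemma}
\begin{proof}
Let $M$ be a model with $I\in M$, and put $R_0=R\cap M$. The extension $k/k_0$ is elementary, hence regular, so primes of $R_0$ extend to primes of $R=R_0\otimes_{k_0}k$. Each $\q\in\Omega_I$ is minimal over $I$ and therefore equals $(\q\cap R_0)\otimes_{k_0}k$.

Fix a basis of $k$ over $k_0$. A prime is extended from $R_0$ exactly when, together with any of its elements, it contains the finitely many nonzero coordinates of that element. So the extended primes form a closed set. An extended prime containing $I$ lies in $\Omega_I$ if and only if it avoids the countably many closed sets $V(aR+(I:a))$ with $a\in R_0$. This proves the first assertion.

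Let $Y\subseteq\Omega_I$ be compact and $a\in R$. There are $b_1,\dots,b_r\in(I:a)$ such that no member of $Y$ contains all of $a,b_1,\dots,b_r$. Choose $M$ to contain these elements too. Choose $1,\lambda_1,\dots,\lambda_r\in k$ linearly independent over $k_0$, and put $b=\sum_i\lambda_ib_i$. Then $ab\in I$. As the members of $Y$ are extended from $R_0$, none of them contains $a+b$. Now apply Lemma~\ref{lem-regular}.
\end{proof}

\begin{lemma}\label{lem-somewhere}
Let $R$ be a countable CFQ ring and $I$ a finitely generated ideal. Then every nonempty compact set $Y\subseteq\Omega_I$ has a nonempty relatively clopen subset which is $I$-regular.
\end{lemma}
\begin{proof}
Passing to $R/I$, we may assume $I=0$, so that $Y$ consists of minimal primes. By compactness, every prime outside $Y$ contains a finitely generated ideal $J$ with $V(J)\cap Y=\emptyset$. Enumerating all such ideals and taking products, we find finitely generated ideals $R=J_0\supseteq J_1\supseteq\cdots$ with $Y=\Spec R\setminus\bigcup_nV(J_n)$.

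Let $g_n$ be a column of generators of $J_n$, with $g_0=1$, and choose matrices $h_n$ with $g_{n+1}=h_ng_n$. The direct limit $F$ of the maps $h_n$ is flat and countably presented, and the image $x\in F$ of $g_0$ has $\supp x=Y$.

Embed $F$ as a direct summand in a filtered module, and choose $\p\in Y$ with $\gamma=\rho(x,\p)$ least. Let $I'$, $s$, $a$, $y$ be given by Lemma~\ref{lem-leading}. For $\q\in N(I',s)$ we have $(sx)(\q)=y(\q)\in Q_{\gamma+1}(\q)$. By minimality, such a prime $\q$ lies in $Y$ if and only if $y(\q)\notin Q_\gamma(\q)$, that is, if and only if $\q$ misses $S_\gamma$ and $a$. So
\[ Y':=Y\cap N(I',s)=\Spec S^{-1}(R/I'), \]
where $S$ is the multiplicative subset generated by $S_\gamma$, $a$ and $s$.

The ideal $I'$ lies in the Jacobson radical of $A=(S+I')^{-1}R$, so the maximal ideals of $A$ are the members of $Y'$. The localizations at these primes are fields. Hence $A$ is von Neumann regular with spectrum $Y'$.
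\end{proof}

We are ready to complete the proof of the main result.

\begin{thm}\label{thm-criterion}
Let $R$ be a countable commutative ring, or a countably generated commutative algebra over a field. Then $R$ is CFQ if and only if it satisfies \cT{} and \cS.
\end{thm}
\begin{proof}
By Theorem~\ref{thm-sufficient} and Proposition~\ref{prop-T}, we only need to prove \cS{} when $R$ is CFQ. Let $P$ be nonempty and take $\p$, $I$, $s$ from Proposition~\ref{prop-tree}. We may assume that $P'=P\cap V(I:s)$ lies in $\Omega_I$. If $R$ is uncountable, then Lemma~\ref{lem-field} gives (S2) with $B=\Omega_I$.

Let $R$ be countable. Then $\Spec R$ is compact and metrizable. Its nonempty $G_\delta$ subset $X=\overline{P'}\cap\Omega_I$ therefore admits a complete metric. We claim that $X$ has a nonempty open subset all of whose compact subsets are $I$-regular.

Suppose not, and let $Y_0$ be a one-point subset of $X$. Given a compact set $Y_n$, cover it by finitely many open balls of $X$ of radius $2^{-n}$ centered in $Y_n$. In each ball choose a compact set which is not $I$-regular, and add these sets to $Y_n$ to obtain $Y_{n+1}$. Let $Y$ be the closure of $\bigcup_nY_n$ in $X$. Every point of $Y$ is at distance at most $2^{1-n}$ from $Y_n$. So $Y$ is totally bounded and complete, hence compact. By construction, every nonempty relatively open subset of $Y$ contains a compact set which is not $I$-regular. This contradicts Lemma~\ref{lem-somewhere} and proves the claim.

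We may take the open subset in the claim to be $B=X\cap N(I',s')$. Since $X\subseteq N(I,s)$, we may also assume that $I\subseteq I'$ and that $s$ divides $s'$. The compact subsets of $B$ are then $I'$-regular, and $B$ contains a point $\p'$ of the dense subset $P'$. If $\q\in P\cap V(I':s')$, then $\q\in P'$, $I'\subseteq\q$, and $s'\notin I'R_\q=\q R_\q$. So $\q\in B$, and (S2) holds for $\p'$, $I'$, $s'$.
\end{proof}

\begin{remark}
In each of the two cases the criterion can be shortened. For a countable ring, Theorem~\ref{thm-countable} allows us to replace \cS{} by \cSw, and the conditions are then equivalent to the quite flatness of \emph{all} flat modules. For a countably generated algebra over an uncountable field, Lemma~\ref{lem-field} shows that (S2) just says that $IR_\q=\q R_\q$ for all $\q\in P\cap V(I:s)$.
\end{remark}

\section{Special classes of rings}\label{sec-special}

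We begin with the most direct extension of the Noetherian theorem. Here and in Theorem~\ref{thm-prufer} the cardinality of the ring is arbitrary.

\begin{cor}
Let $R$ be a ring whose spectrum is Noetherian in the Zariski topology. Then $R$ is CFQ if and only if the nilradical of every quotient ring of $R$ is T-nilpotent.
\end{cor}
\begin{proof}
Every nonempty set of primes has a maximal element $\p$, and $\p$ is the radical of a finitely generated ideal $I$. So (S1) holds with $s=1$. Apply Theorem~\ref{thm-sufficient} and Proposition~\ref{prop-T}.
\end{proof}

\subsection{Pr\"ufer domains}
A Pr\"ufer domain $R$ is \emph{strongly discrete} if $\p\ne\p^2$ for all nonzero primes $\p$. Its localizations are then strongly discrete as well, and each ideal $\p R_\p$ is principal; see \cite[\S II.8 and Proposition III.7.4]{FS}.

\begin{thm}\label{thm-prufer}
A Pr\"ufer domain is CFQ if and only if it is strongly discrete.
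\end{thm}
\begin{proof}
Necessity is \cite[Corollary 4.19]{HPS}. Let $R$ be strongly discrete. We verify the hypotheses of Theorem~\ref{thm-sufficient}.

Let $J$ be a proper ideal of a valuation domain $A=R_\m$, where $\m$ is maximal. Then $\p=\sqrt J$ is prime, and $\p=\p A_\p=aA_\p$ for some $a\in\p$. If $a^n\in J$, then $\p^{n+1}=a^n\p\subseteq J$. So every $R_\m$ satisfies \cT. This implies \cT{} for $R$, because an ascending chain of proper ideals $(J:a_0\cdots a_n)$ of $R$ lies in a single maximal ideal.

Let $P\subseteq\Spec R$ be nonempty. We claim that $\emptyset\ne P\cap V(I)\subseteq\Omega_I$ for some finitely generated $I$. Otherwise, starting from $I_0=0$, we can successively choose $\q_n\in(P\cap V(I_n))\setminus\Omega_{I_n}$ and $a_n\in\q_n\setminus I_nR_{\q_n}$, and put
\[ I_{n+1}=I_n+a_nR+(I_n:a_n)\subseteq\q_n. \]
These ideals are finitely generated, since $R$ is coherent. Let $\p$ be a minimal prime over their union. As $\p R_\p$ is principal, some $R_\p/I_nR_\p$ has finite length. But $(I_n:a_n)\subseteq\p$ for all $n$, so the ideals $I_nR_\p$ increase strictly. This contradiction proves the claim.

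By coherence, the sets $V(aR+(I:a))$ are clopen, so $\Omega_I$ is closed. To obtain (S2) with $s=1$, it suffices to show that $\Omega_I$ is $I$-regular. Let $a\in R$ and $(I:a)=(b_1,\dots,b_r)$. Partition $\Omega_I\cap V(a)$ into compact sets $Y_i\subseteq D(b_i)$, and let $K_i$ be the intersection of the primes in $Y_i$ (so $K_i=R$ if $Y_i$ is empty).

By compactness, a prime containing $K_i$ contains a member of $Y_i$. Distinct members of $\Omega_I$ are incomparable, hence comaximal, since $R$ is Pr\"ufer. So the ideals $K_i$ are pairwise comaximal. Choose $e_i\in R$ with $e_i\equiv\delta_{ij}$ modulo $K_j$, and put $b=\sum_ie_ib_i$. Then $ab\in I$, and each member of $\Omega_I$ contains exactly one of $a$ and $b$. Lemma~\ref{lem-regular} completes the proof.
\end{proof}

\subsection{Counterexamples}
Recall that a domain is \emph{almost perfect} if all its proper quotient rings are perfect. It is asked in \cite[Section 4]{HPS} whether a domain is CFQ when its localizations at maximal ideals are almost perfect.

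\begin{exmpl}
\emph{There is a countable locally almost perfect domain which is not CFQ.} Let $K$ be the field of algebraic numbers and $A_0=K[t]_{(t)}$. Put $A=A_0[y_1,y_2,\dots]$, where $y_n=\sqrt{1+nt}$. The elements $1+nt$ are independent modulo squares in $K(t)$, so $A_0[y_1,\dots,y_n]$ is a domain which is finite \'etale of degree $2^n$ over $A_0$. Hence $A$ is a one-dimensional domain, and its localizations at maximal ideals are discrete valuation rings with uniformizer $t$. Moreover, $A/tA$ is the ring of locally constant functions from the Cantor space $X=\{\pm1\}^\N$ to $K$.

Let $R\subseteq A$ be the preimage of the subring of $\QQ$-valued functions. Then $A$ is integral over $R$. So $R$ is a countable one-dimensional domain, and its maximal ideals form a subspace $P\subseteq\Spec R$ homeomorphic to $X$. For $\q\in P$ we have $R_\q=\QQ+tW$, where $W$ is the localization of $A$ at the unique prime over $\q$. If $0\ne a\in R_\q$, then a power of the maximal ideal $tW$ lies in $atW\subseteq aR_\q$. So $R_\q$ is almost perfect.

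On the other hand, $tW/t^2W\cong K$ has infinite dimension over $\QQ$, so $\q R_\q$ is not finitely generated. Hence $P$ misses $\Omega_I$ for every finitely generated $I$, and (S2) fails for $P$. So does (S1), because $P$ consists of maximal ideals and has no isolated points. By Theorem~\ref{thm-criterion}, $R$ is not CFQ.
\end{exmpl}

It is shown in \cite[Theorem 5.4]{HPS} that the stronger property of being finitely quite flat lifts modulo T-nilpotent ideals, and it is asked there whether the same holds for quite flatness.

\begin{exmpl}\label{ex-square-zero}
\emph{Quite flatness of flat modules does not lift modulo a square-zero ideal.} Let $\Lambda$ be a zero-dimensional Hausdorff space and $A$ the ring of locally constant functions $\Lambda\to\FF_2$. We regard $\Lambda$ as a subspace of $\Spec A$. For $\Delta\subseteq\Lambda$, consider the trivial extension
\[ R_\Delta=A\ltimes\n,\qquad \n=\bigoplus_{\q\in\Delta}A/\q,\qquad \n^2=0. \]
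Its spectrum is $\Spec A$. Its local rings are $\FF_2[\eps]/(\eps^2)$ at the points of $\Delta$ and $\FF_2$ elsewhere. It satisfies \cT, as the nilradical of each of its quotients has square zero.

If $\Delta$ is nonempty and has no isolated points, then \cS{} fails for $P=\Delta$. Indeed, a nonempty set $\Delta\cap N(I,s)$ is infinite, which excludes (S1). The generators of $I$ involve only finitely many summands of $\n$. So $I$ localizes to zero at all but finitely many points of this set, which excludes (S2).

Now let $\Delta$ be a countable dense subset of the Cantor space $\Lambda$. Then $R_\Delta$ is countable, so by Theorem~\ref{thm-criterion} it has a countably presented flat module $F$ which is not quite flat. However, $F/\n F$ is quite flat over the von Neumann regular ring $A$. Note also that $R_\Delta$ fails to be CFQ although none of its local rings has more than four elements.
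\end{exmpl}

Finally, the restriction on the ring in Theorem~\ref{thm-criterion} cannot simply be omitted.

\begin{exmpl}
\emph{There is an uncountable CFQ ring which does not satisfy \cS.} We keep the notation of Example~\ref{ex-square-zero}. Every compact set $Y$ disjoint from $\Delta$ is $0$-regular, as one sees by inverting the idempotents equal to $1$ on $Y$. Every clopen set has the form $V(0:e)$ for an idempotent $e$.

Suppose that $\Delta$ is discrete, and let $Z$ be its closure in $\Spec A$. The points of $\Delta$ are isolated in $Z$. Let $P$ be a nonempty set of primes. If $P\not\subseteq Z$, then a clopen set meeting $P$ and missing $Z$ gives (S2). If $P\subseteq Z$ meets $\Delta$, then an isolated point gives (S1). Otherwise $P$ lies in the closed set $Z\setminus\Delta$, which gives (S2). So $R_\Delta$ is CFQ by Theorem~\ref{thm-sufficient}.

Take $\Lambda=\{0,1\}^{\omega_1}$, with basic open sets obtained by fixing countably many coordinates. This space has no isolated points, so $R_\Lambda$ fails \cS. But every countable subset of $R_\Lambda$ lies in a subring $R_\Delta$ with $\Delta$ countable, and countable subsets of $\Lambda$ are discrete. Hence $R_\Lambda$ is CFQ.
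\end{exmpl}

\end{document}
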